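\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{defi}{\textbf{Definition}}[section]
\newtheorem{theo}[defi]{\textbf{Theorem}}
\newtheorem{lemma}[defi]{\textbf{Lemma}}
\newtheorem{prop}[defi]{\textbf{Proposition}}
\newtheorem{coro}[defi]{\textbf{Corollary}}

\newcommand{\X}{\mathcal{X}}
\newcommand{\bX}{\overline{\mathcal{X}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dG}{\partial\Gamma}
\newcommand{\hd}{\hat d}
\newcommand{\WP}{{\rm WP}}
\def\proof{\noindent \textit{Proof. }}
\def\qed{$\square$\smallskip}

\title{Which relatively hyperbolic groups have a finitely presented boundary action?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\footnotesize \textbf{Abstract :} Dahmani and Yaman proved that the boundary action of a relatively hyperbolic group is finitely presented if the parabolic subgroups have the special symbol property. We replace their hypothesis by a necessary and sufficient condition. If the boundary is connected and has no local cut point, this condition depends only on the word problem, and it holds whenever the parabolic subgroups have solvable word problem. We also construct a group with solvable word problem and without the special symbol property, and deduce that the hypothesis of Dahmani and Yaman is not necessary.
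\normalsize
\end{center}

A compact dynamical system is \emph{finitely presented} if it is expansive and is a factor of a subshift of finite type (\cite{Gro}, \cite{Fri}). The basic example in group theory is a hyperbolic group acting on its boundary (\cite{Gro}, \cite{CP}). In \cite{DY}, F.~Dahmani and A.~Yaman consider a relatively hyperbolic group $\Gamma$ acting on its Bowditch boundary $\dG$. They prove that this action is always expansive, and that it is finitely presented if each maximal parabolic subgroup $P$ has the \emph{special symbol property}. This property says that the configurations of $\{0,1\}^P$ with at most one symbol $1$ form a \emph{sofic} subshift, that is, a factor of a subshift of finite type.

The later work that we know of concerns the hypothesis of this theorem. It was checked in \cite{DY} for poly-hyperbolic groups. It holds for the lamplighter group (L.~Bartholdi and V.~Salo \cite{BS}), and for self-simulable groups with solvable word problem (S.~Barbieri, M.~Sablik and V.~Salo \cite{BSS}). It fails for recursively presented groups with unsolvable word problem (N.~Aubrun, S.~Barbieri and M.~Sablik \cite{ABS}). Whether it can fail for a group with solvable word problem is left open in \cite{BSS}.

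In this paper we determine exactly when the boundary action is finitely presented. Let $P$ be a subgroup of a finitely generated group $\Gamma$. A \emph{short transversal} of $P$ is a set made of one element of minimal word length from each left coset of $P$. We say that $P$ has the \emph{special symbol property relative to $\Gamma$} if the characteristic function of some short transversal lies in a sofic subshift of $\{0,1\}^\Gamma$ whose elements have at most one symbol $1$ in each left coset of $P$. The special symbol property of $P$ implies the relative one (Lemma \ref{lem;absrel}), so the following result contains the theorem of \cite{DY}.

\begin{theo}\label{theo;main}
Let $\Gamma$ be a non-elementary relatively hyperbolic group, and let $P_1,\dots,P_q$ represent the conjugacy classes of its maximal parabolic subgroups. The action of $\Gamma$ on $\dG$ is finitely presented if and only if each $P_i$ has the special symbol property relative to $\Gamma$.

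When this is the case, $\Gamma$ itself has the special symbol property.
\end{theo}

In the relative property, the local rules may use all of $\Gamma$ to control a single coset. If the boundary is sufficiently connected, there is enough room in $\Gamma$ to run arbitrary computations, and we obtain a criterion in which subshifts no longer appear. Let $\WP(\Gamma)$ be the set of words in the generators that represent $1$.

\begin{theo}\label{theo;word}
Let $\Gamma$ be a non-elementary relatively hyperbolic group such that $\dG$ is connected and has no local cut point. The following are equivalent.
\begin{enumerate}
\item The action of $\Gamma$ on $\dG$ is finitely presented.
\item The group $\Gamma$ has the special symbol property.
\item The complement of $\WP(\Gamma)$ is enumeration reducible to $\WP(\Gamma)$.
\end{enumerate}
If the maximal parabolic subgroups are recursively presented, these conditions hold if and only if these subgroups have solvable word problem.
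\end{theo}

This applies when $\dG$ is a sphere of dimension at least $2$, a Sierpi\'nski carpet or a Menger curve. To show that these theorems go strictly beyond \cite{DY}, we settle the question of \cite{BSS}.

\begin{theo}\label{theo;group}
There is a two-generated one-ended group $P$ with solvable word problem that does not have the special symbol property.
\end{theo}

\begin{coro}\label{coro;examples}
There are two non-elementary groups $\Gamma_1$ and $\Gamma_2$, both hyperbolic relative to this group $P$, such that the boundary action of $\Gamma_1$ is finitely presented and that of $\Gamma_2$ is not.
\end{coro}

So the hypothesis of \cite{DY} is not necessary. Moreover, no condition on the isomorphism types of the parabolic subgroups can replace the relative condition of Theorem \ref{theo;main}, and the assumption on $\dG$ cannot simply be deleted from Theorem \ref{theo;word}. We leave one implication open.

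\medskip
\noindent {\bf Problem.} {\it Does condition 2 of Theorem \ref{theo;word} imply condition 1 without any assumption on $\dG$?}
\medskip

Section 1 fixes the vocabulary of symbolic dynamics, and Section 2 contains some geometry of the cusped graph. Theorem \ref{theo;main} is proved in Section 3. As in \cite{DY}, a symbol marks the place where geodesics leave a parabolic coset, but our proof is independent of theirs. In Section 4 we map all the terms of a sequence of subdivisions of the Cayley graph into $\Gamma$, with bounded total multiplicity. We run machines on them, and deduce Theorem \ref{theo;word}. Theorem \ref{theo;group} and its corollary are proved in Section 5.

\section{Definitions, subshifts and special symbols}

\begin{defi}(Subshifts, finitely presented systems)(\cite{Gro}, \cite{CP})

Let $\mathcal A$ be a finite set. A group $\Gamma$ acts on $\mathcal A^\Gamma$ by $(\gamma x)(g)=x(\gamma^{-1}g)$, and a \emph{subshift} is a closed invariant subset. A \emph{local rule} is a condition on $(x(gf))_{f\in F}$, with $F\subset\Gamma$ finite, imposed for all $g\in\Gamma$. A \emph{subshift of finite type} is the set of solutions of finitely many local rules.

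An action on a compact space is a \emph{system of finite type} if it is the image of a subshift of finite type by a continuous equivariant map. A subshift that is such an image is \emph{sofic}. An action is \emph{expansive} if the diagonal is the intersection of the translates of one of its neighbourhoods. An expansive system of finite type is \emph{finitely presented}.
\end{defi}

A finite product of sofic subshifts is sofic. So is the part of a sofic subshift where finitely many further local rules hold.

\begin{defi}(Special symbol properties)

For a subgroup $P$ of $\Gamma$, let $\M(\Gamma,P)$ be the set of $x\in\{0,1\}^\Gamma$ that take the value $1$ at most once on each coset $gP$. An element $g$ with $x(g)=1$ is a \emph{mark} of $x$.

A group $P$ has the \emph{special symbol property} if $\M(P,P)$ is sofic. If $\Gamma$ is equipped with a word length, $P$ has this property \emph{relative to $\Gamma$} if some sofic subshift $Y\subset \M(\Gamma,P)$ contains the characteristic function of a short transversal of $P$.
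\end{defi}

The first definition is that of \cite{DY}, in the form given in \cite{ABS}. Theorem \ref{theo;main} will be proved for the word length of any finite generating set.

\begin{lemma}\label{lem;absrel}
If $P$ has the special symbol property, then $\M(\Gamma,P)$ is sofic. If $\M(\Gamma,P)$ is sofic, then $P$ has the special symbol property relative to $\Gamma$.
\end{lemma}

\proof Local rules and factor maps for $P$ make sense on $\Gamma$, where they operate on each left coset separately. This gives the first assertion. For the second, take $Y=\M(\Gamma,P)$. \qed

\begin{defi}(Tile sets)

Let $G$ be generated by a finite set $S$. A \emph{tile set} is a finite set $\mathcal T$, with a relation $R_s\subset \mathcal T^2$ for each $s\in S$, and a subset $\mathcal T_*$. A \emph{tiling} is a map $x:G\to\mathcal T$ such that $(x(g),x(gs))\in R_s$ for all $g$ and $s$. Its \emph{marks} are the elements of $x^{-1}(\mathcal T_*)$.
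\end{defi}

Use the patterns on a large ball as tiles. One sees that an infinite finitely generated group has the special symbol property if and only if, for some tile set, some tiling has a mark and no tiling has two. Note also that a tiling of a quotient of $G$ lifts to a tiling of $G$.

\section{About the cusped graph}

\subsection{Definitions}

Let $\Gamma$ be hyperbolic relative to infinite finitely generated subgroups $P_1,\dots,P_q$, with $q\geq0$. We assume that it is \emph{non-elementary}, meaning that $\dG$ has at least three points. (Otherwise $\dG$ is finite, and the action is trivially finitely presented.) Fix a finite symmetric generating set $S$ containing $1$, such that $S\cap P_i$ generates $P_i$ for each $i$.

\begin{defi}(Cusped graph)\cite{GM}

The graph $\X$ is obtained from the Cayley graph of $\Gamma$ by adding vertices $(g,i,k)$, for $g\in\Gamma$, $i\le q$ and $k\geq1$, and two kinds of edges. The first kind forms the \emph{vertical rays} $g,(g,i,1),(g,i,2),\dots$ The second joins $(g,i,k)$ to $(gh,i,k)$ when $h\in P_i$ has length at most $2^k$ in $S\cap P_i$. The \emph{horoball} of a coset $gP_i$ consists of this coset and of the vertices $(h,i,k)$ with $h\in gP_i$.
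\end{defi}

We use the following standard facts (\cite{Brel}, \cite{GM}, \cite{Hru}). The graph $\X$ is locally finite and hyperbolic, and its Gromov boundary is $\dG$. The horoball of $gP_i$ accumulates at a single point $gp_i$ of $\dG$; these points are called \emph{parabolic}. The subset $\Gamma$ accumulates at every point of $\dG$. The group contains a loxodromic element, and acts properly on the triples of distinct points of $\dG$.

Let $d$ be the metric of $\X$. We identify graphs and geodesics with their sets of vertices. The \emph{depth} of a vertex is its distance to $\Gamma$, so $(g,i,k)$ has depth $k$. Hence vertical rays are geodesic, and
\begin{equation}\label{eq;vert}
\text{if $g\in\Gamma$ is within $r$ of a vertical ray starting at $h\in \Gamma$, then $d(g,h)\leq 2r$.}
\end{equation}

Put $\bX=\X\cup\dG$, and extend the Gromov product to $\bX$. Fix an integer $\delta\geq1$ such that geodesic triangles with vertices in $\bX$ are $\delta$-slim, and such that
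$$(x\cdot z)_v\geq\min\{(x\cdot y)_v,(y\cdot z)_v\}-\delta,\qquad |(x\cdot y)_v-d(v,[x,y])|\leq\delta$$
for $x,y,z\in\bX$ and every geodesic $[x,y]$. Moving the base point from $v$ to $w$ changes a product by at most $d(v,w)$. A sequence $z_n$ tends to $\xi\in\dG$ if and only if $(z_n\cdot\xi)_v\to\infty$.

We also fix a metric $\rho$ on the compact space $\bX$. It has the \emph{visibility property}: for each $\varepsilon>0$ there is $r$ such that every geodesic whose ends are at $\rho$-distance at least $\varepsilon$ passes within $d$-distance $r$ of $1$.

\begin{lemma}(Expansivity, see \cite{DY})\label{lem;exp}

If $\xi\neq\eta$ in $\dG$, then $(\xi\cdot\eta)_g\leq\delta$ for some $g\in\Gamma$. In particular the action on $\dG$ is expansive.
\end{lemma}

\proof A geodesic from $\xi$ to $\eta$ cannot lie in one horoball, so it contains some $g\in\Gamma$. The pairs with $(\xi\cdot\eta)_1>\delta$ form a neighbourhood of the diagonal. \qed

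\subsection{Exits of horoballs}

\begin{lemma}(Exits are close to each other)\label{lem;exit}

Let $h,h'\in gP_i$, $p=gp_i$ and $z\in\bX$. If $(z\cdot p)_h\leq t$ and $(z\cdot p)_{h'}\leq t$, then $d(h,h')\leq 4t+6\delta$.
\end{lemma}

\proof A geodesic from $z$ to $p$ contains points $v,v'$ within $t+\delta$ of $h,h'$. We may assume that $v'\in[v,p)$. In the triangle $(v,h,p)$, the point $v'$ is within $t+2\delta$ of the vertical ray $[h,p)$. So $h'$ is within $2t+3\delta$ of this ray, and (\ref{eq;vert}) applies. \qed

In the next lemma, $|\cdot|$ is the word length for any finite generating set.

\begin{lemma}(Short elements are exits)\label{lem;short}

There are an integer $t_0\ge0$ and a point $\xi_0\in\dG$ such that, whenever $h$ has minimal length in $hP_i$,
$$(1\cdot hp_i)_h\leq t_0\quad\text{and}\quad(\xi_0\cdot hp_i)_h\leq t_0.$$
\end{lemma}

\proof For $\lambda\in(0,1)$, the Floyd metric on $\Gamma$ gives length $\lambda^n$ to the edges of the Cayley graph at word distance $n$ from $1$. By a theorem of Gerasimov \cite{Ger}, for some $\lambda$ the identity of $\Gamma$ extends to a continuous map from the Floyd completion, which is compact, to $\Gamma\cup\dG$. On a word geodesic at word distance $n$ from $1$, the vertex $k$ steps away from a closest point has length at least $\max\{n,k-n\}$. So the Floyd length of this geodesic tends to $0$ as $n\to\infty$ (this is Karlsson's lemma \cite{Kar}), and so does the $\rho$-distance between its ends. The Gromov product of its ends at $1$ therefore tends to infinity. After translation, we get $n_0$ with the following property: if $x,y,e\in\Gamma$ and $(x\cdot y)_e\leq3\delta$, then every word geodesic from $x$ to $y$ passes within word distance $n_0$ of $e$.

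Let $h$ be as in the statement, and $p=hp_i$. A ray $[1,p)$ is eventually $\delta$-close to the vertical ray $[h,p)$. It thus enters the horoball of $hP_i$, and contains a vertex $e\in hP_i$. This vertex is within $\delta$ of $[1,h]$ or of the vertical ray. By (\ref{eq;vert}), it is within $2\delta$ of $[1,h]$ in both cases. So $(1\cdot h)_e\leq3\delta$, and $|h|\geq|e|+|e^{-1}h|-2n_0$. Since $|e|\geq|h|$, we get $|e^{-1}h|\leq2n_0$. Hence $d(e,h)\leq c$ for an integer $c$ independent of $h$, and $(1\cdot p)_h\leq c+\delta$.

Let $\xi_0$ be a fixed point of a loxodromic element. The depth is bounded by some integer $b$ on a ray $[1,\xi_0)$; in particular $\xi_0\ne p$. Let $z$ be the point of depth $k=b+c+2\delta+1$ on the vertical ray $[h,p)$. It is too deep to be $\delta$-close to $[h,e]$, so it is $\delta$-close to $[e,p)\subset[1,p)$. It is too deep to be $2\delta$-close to $[1,\xi_0)$, so it is $2\delta$-close to a geodesic $(\xi_0,p)$. Therefore $(\xi_0\cdot p)_h\leq k+3\delta$. \qed

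\subsection{From local to global directions}

The next lemma plays the part of the convergence of gradient lines in \cite{CP} and \cite{DY}.

\begin{lemma}(Coherence)\label{lem;global}

There is an integer $N$ with the following property. Let a point $\xi_v\in\dG$ be given for each vertex $v$ of $\X$, so that $(\xi_v\cdot\xi_w)_v\geq N$ whenever $v$ and $w$ are adjacent. Then there is $\xi\in\dG$ such that $(\xi\cdot\xi_v)_v\geq4\delta$ for all $v$.
\end{lemma}

\proof Put $L=12\delta$ and $N=10L+L(1+\delta)+2\delta$. Choose vertices $z_v$ with $(z_v\cdot\xi_v)_v\geq N+1$. For adjacent $v,w$ we have $(z_v\cdot z_w)_v\geq N-2\delta$. Applying this along a geodesic gives
\begin{equation}\label{eq;near}
(z_v\cdot z_w)_v\geq10L\quad\text{whenever } d(v,w)\leq L.
\end{equation}

We claim that if $x$ is a vertex, $w\in[v,x]$ and $(z_w\cdot x)_w\geq L-4\delta$, then $(z_v\cdot x)_v\geq L-6\delta$. Suppose first that $d(v,w)\leq L$. Since $(v\cdot x)_w=0$ and $(z_w\cdot x)_w>\delta$, we have $(v\cdot z_w)_w\leq\delta$. Thus
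$$(z_w\cdot x)_v=(z_w\cdot x)_w+d(v,w)-(v\cdot z_w)_w-(v\cdot x)_w\geq L-5\delta+d(v,w),$$
and (\ref{eq;near}) gives $(z_v\cdot x)_v\geq L-6\delta+d(v,w)$. In particular the hypothesis on $w$ survives a step of length $L$ away from $x$. In general, we go from $w$ to $v$ by such steps and one shorter step. This proves the claim.

Let $v_0=1$, and let $v_{n+1}$ be the point at distance $L$ from $v_n$ on a geodesic $[v_n,z_{v_n}]$. We have $(v_{n-1}\cdot z_{v_{n-1}})_{v_n}=0$, and $(z_{v_{n-1}}\cdot v_{n+1})_{v_n}\geq L-\delta$ by (\ref{eq;near}). Hence $(v_{n-1}\cdot v_{n+1})_{v_n}\leq\delta$.

Fix a vertex $v$, and put $\alpha_n=(v\cdot v_{n+1})_{v_n}$. As $(v\cdot v_{n-1})_{v_n}=L-\alpha_{n-1}$, we get
$$\min\{L-\alpha_{n-1},\alpha_n\}\leq2\delta,\qquad d(v,v_{n+1})-d(v,v_n)=L-2\alpha_n.$$
The distances $d(v,v_n)$ cannot decrease forever, so some $\alpha_n$ is at most $L/2$, and all the following ones are at most $2\delta$. Thus $d(v,v_n)\to\infty$, and for large $n$ a geodesic $[v,v_{n+1}]$ contains a point $w$ with $d(w,v_n)\leq3\delta$. We have $(z_{v_n}\cdot v_{n+1})_w\geq L-3\delta$, so $(z_w\cdot v_{n+1})_w\geq L-4\delta$ by (\ref{eq;near}). By the claim, $(z_v\cdot v_{n+1})_v\geq L-6\delta$ for all large $n$.

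Let $\xi\in\dG$ be an accumulation point of $(v_n)$, a sequence which does not depend on $v$. Then $(\xi\cdot\xi_v)_v\geq L-8\delta=4\delta$ for every $v$. \qed

\section{A criterion for the finite presentation of the boundary}

In this section we prove Theorem \ref{theo;main}. By Lemma \ref{lem;exp}, the question is whether $\dG$ is a system of finite type.

\subsection{The subshift}

Assume that, for each $i$, a sofic subshift $Y_i\subset\M(\Gamma,P_i)$ contains the characteristic function $x_i^0$ of a short transversal. With $t_0$ and $N$ from Lemmas \ref{lem;short} and \ref{lem;global}, put
$$N_1=N+t_0+\delta+1,\qquad R=4N_1+10\delta,\qquad N_2=N_1+R+2\delta,$$
and $F=\{f\in\Gamma\mid d(1,f)\leq R\}$. By compactness, there is a finite set $\mathcal A\subset\dG$ such that every $\zeta\in\dG$ satisfies $(\zeta\cdot a)_1\geq N_2$ for some $a\in\mathcal A$.

Given $y\in\mathcal A^\Gamma$, write $\xi_g=g\,y(g)\in\dG$. Call $g$ an \emph{$i$-exit} if $(\xi_g\cdot gp_i)_g<N_1$; this depends only on $y(g)$. Let $\Psi$ be the set of $(y,x_1,\dots,x_q)\in\mathcal A^\Gamma\times Y_1\times\dots\times Y_q$ such that, for all $g$ and $i$:
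\begin{itemize}
\item[(a)] $(\xi_g\cdot\xi_{gf})_g\geq N_1$ for all $f\in F$;
\item[(b)] if $x_i(g)=1$, then $g$ is an $i$-exit;
\item[(c)] if $g$ is an $i$-exit, then $x_i(gf)=1$ for some $f\in F\cap P_i$.
\end{itemize}
These are local rules, so $\Psi$ is sofic.

\subsection{The map $\Pi:\Psi\to\dG$}

\begin{lemma}\label{lem;def}
For each $\psi\in\Psi$ there is a unique $\Pi(\psi)\in\dG$ such that $(\Pi(\psi)\cdot\xi_g)_g\geq4\delta$ for all $g\in\Gamma$.
\end{lemma}

\proof Two such points have product at least $3\delta$ at every $g$, so they are equal by Lemma \ref{lem;exp}. For existence we extend $g\mapsto\xi_g$ to $\X$. For each coset $gP_i$, with $p=gp_i$, we find a point $\eta\in\dG$ such that $(\xi_h\cdot\eta)_h\geq N+1$ for all $h\in gP_i$.

If $x_i$ has no mark in the coset, then by (c) the coset has no $i$-exit, and $\eta=p$ works. Otherwise let $e$ be the unique mark, and take $\eta=\xi_e$. For $d(h,e)\leq R$ we use (a). For $d(h,e)>R$, rule (c) shows that $h$ is not an $i$-exit, so $(\xi_h\cdot p)_h\geq N_1$. Rule (b) gives $(\xi_e\cdot p)_e<N_1$, so $(\xi_e\cdot p)_h>N_1$ by Lemma \ref{lem;exit}. Hence $(\xi_h\cdot\xi_e)_h\geq N_1-\delta\geq N+1$.

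Put $\xi_v=\eta$ for every vertex $v$ of positive depth in the horoball of $gP_i$. The hypothesis of Lemma \ref{lem;global} now holds on the edges that have an end of positive depth, and it holds on the other edges by (a). \qed

\begin{lemma}
The map $\Pi$ is equivariant, continuous and onto.
\end{lemma}

\proof Equivariance follows from uniqueness. Suppose that $\psi_n\to\psi$ and $\Pi(\psi_n)\to\xi'$. For each $g$, the point $\xi_g$ of $\psi_n$ is eventually that of $\psi$. So $(\xi'\cdot\xi_g)_g\geq3\delta$, and $(\xi'\cdot\Pi(\psi))_g\geq2\delta$. By Lemma \ref{lem;exp}, $\xi'=\Pi(\psi)$. This proves continuity.

Let $\xi\in\dG$. Choose $y$ such that $(\xi\cdot\xi_g)_g\geq N_2$ for all $g$. Then $(\xi\cdot\xi_{gf})_g\geq N_1+2\delta$ for $f\in F$, which gives (a). Choose $\gamma_n\in\Gamma$ tending to $\xi$, such that each sequence $\gamma_nx_i^0$ converges to some $x_i\in Y_i$. By Lemma \ref{lem;short},
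\begin{equation}\label{eq;mark}
(\gamma_n\cdot hp_i)_h\leq t_0\quad\text{for every mark $h$ of $\gamma_nx_i^0$.}
\end{equation}
Fix $g$ and $i$. Take $n$ so large that $(\gamma_n\cdot\xi_g)_g\geq N_2-\delta$, and that $\gamma_nx_i^0$ agrees with $x_i$ on $gF$.

If $x_i(g)=1$, then (\ref{eq;mark}) gives $(\xi_g\cdot gp_i)_g\leq t_0+\delta<N_1$. This is (b). If $g$ is an $i$-exit, then $(\gamma_n\cdot gp_i)_g<N_1+\delta$. The configuration $\gamma_nx_i^0$ has a mark $h$ in $gP_i$, and $d(g,h)\leq R$ by (\ref{eq;mark}) and Lemma \ref{lem;exit}. This is (c). So $(y,x_1,\dots,x_q)$ lies in $\Psi$, and its image is $\xi$. \qed

Since $\Psi$ is sofic, $\dG$ is a system of finite type.

\subsection{End of the proof of Theorem \ref{theo;main}}

Conversely, let $\pi:\Phi\to\dG$ be a continuous equivariant surjection from a subshift of finite type.

Fix $i$. The closure of $\{\zeta\in\dG\mid(\zeta\cdot p_i)_1\leq t_0\}$ does not contain $p_i$. Its preimage therefore lies in a clopen set $\mathcal C\subset\Phi$ disjoint from $\pi^{-1}(p_i)$. By compactness, $(\pi(\varphi)\cdot p_i)_1$ is bounded by some $t$ on $\mathcal C$. Consider the pairs $(\varphi,x)\in\Phi\times\{0,1\}^\Gamma$ such that
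\begin{itemize}
\item $g^{-1}\varphi\in\mathcal C$ for each mark $g$ of $x$;
\item no two distinct marks in a same coset of $P_i$ are at distance at most $4t+6\delta$.
\end{itemize}
They form a subshift of finite type, whose projection $Y_i$ to $\{0,1\}^\Gamma$ is sofic. Each mark $g$ satisfies $(\pi(\varphi)\cdot gp_i)_g\leq t$, so $Y_i\subset\M(\Gamma,P_i)$ by Lemma \ref{lem;exit}. Taking $\varphi$ in $\pi^{-1}(\xi_0)$, we see from Lemma \ref{lem;short} that $Y_i$ contains the characteristic function of every short transversal. So $P_i$ has the special symbol property relative to $\Gamma$.

For the last assertion, choose a non-empty clopen set $\mathcal C'\subset\Phi^3$ whose image in $(\dG)^3$ consists of triples of distinct points. By properness, $F'=\{f\mid f\mathcal C'\cap\mathcal C'\neq\emptyset\}$ is finite. Consider the pairs $(\varphi,x)\in\Phi^3\times\{0,1\}^\Gamma$ such that $g^{-1}\varphi\in\mathcal C'$ for each mark $g$, and $g^{-1}h\notin F'$ for distinct marks $g,h$. They form a subshift of finite type. The first rule forces $g^{-1}h\in F'$ for all marks $g,h$, so there is at most one mark. Any single mark can occur, as can none. The projection to $\{0,1\}^\Gamma$ is thus $\M(\Gamma,\Gamma)$. \qed

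\section{Boundaries without local cut points}

\begin{defi}(Towers)

Let $\Omega_0$ be the oriented graph with vertex set $\Gamma$ and with an edge $(g,s)$ from $g$ to $gs$ for each $s\in S$. A \emph{tower} is a sequence of disjoint oriented graphs $\Omega_0,\Omega_1,\dots$, where $\Omega_{k+1}$ is a copy of $\Omega_k$ in which each edge $e$ is subdivided into a path $\sigma_1e,\dots,\sigma_{\ell(e)}e$. We require the numbers $\ell(e)$ to be bounded and at least $2$. We write $\sigma v$ for the copy in $\Omega_{k+1}$ of a vertex $v$ of $\Omega_k$, and $oe$, $te$ for the origin and terminus of $e$.

The group $\Gamma$ \emph{accommodates} the tower if there is a map $f$ from the set of all its vertices to $\Gamma$ such that: $f$ is the identity on $\Omega_0$; its fibres have bounded cardinality; $f(te)\in f(oe)S$ for every edge $e$; and $f(v)^{-1}f(\sigma v)$ takes finitely many values.
\end{defi}

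Each vertex of a tower is incident to at most $\Delta=2|S|$ edges. Let $S^*$ be the set of words on $S$. A set of sequences over a finite alphabet is \emph{effectively closed} if some Turing machine halts exactly on the sequences outside this set. Theorem \ref{theo;word} rests on the next two statements.

\begin{prop}(Existence of towers)\label{prop;tower}

If $\dG$ is connected and has no local cut point, then $\Gamma$ accommodates a tower.
\end{prop}

\begin{prop}(Simulation)\label{prop;simul}

Assume that $\Gamma$ accommodates a tower. Let $B$ be finite, and let $Z\subset B^{S^*\times\mathbb N}$ be effectively closed. Then the shift action on
$$Y_Z=\{y\in(B^{\mathbb N})^\Gamma\mid (y(gw)_n)_{w\in S^*,\,n\in\mathbb N}\in Z\text{ for all }g\in\Gamma\}$$
is a system of finite type.
\end{prop}

Together they show that these groups are self-simulable in the sense of \cite{BSS}. This includes the one-ended hyperbolic groups with no local cut point in their boundary, whereas surface groups are not self-simulable \cite{BBSS}. The idea that the absence of local cut points provides many disjoint paths appears in Mackay's work on conformal dimension \cite{Mac}.

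\subsection{Relative spheres}

Add to $\X$ an edge between any two vertices of a same horoball, and let $\hd\leq d$ be the resulting metric. Kapovich and Rafi \cite{KR} prove the following. Suppose that edges are added to a hyperbolic graph, and that the old geodesics between the ends of new edges have bounded diameter in the new graph. Then every old geodesic is at bounded Hausdorff distance, in the new graph, from any new geodesic with the same ends. This applies here, because a geodesic of $\X$ with both ends in a horoball is $\delta$-close to two vertical rays of this horoball. So there is an integer $\kappa$ such that
\begin{equation}\label{eq;align}
\hd(x,z)+\hd(z,y)\leq\hd(x,y)+\kappa\quad\text{for every $z$ on a geodesic $[x,y]$ of $\X$.}
\end{equation}

Let $g,g'\in\Gamma$. By listing the elements of $\Gamma$ on a $\hd$-geodesic, we get a sequence $g=h_0,\dots,h_k=g'$ with $k\leq\hd(g,g')$, in which consecutive terms are adjacent in the Cayley graph or lie in a same coset of some $P_i$. We call it a \emph{chain}. From now on, geodesics are those of $\X$.

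\begin{lemma}(Counting)\label{lem;count}

Let $\gamma$ be a geodesic ray starting at $u\in\Gamma$. The set
$$T=\{g\in\Gamma\mid d(g,\gamma)\leq r,\ |\hd(u,g)-m|\leq r'\}$$
has $\hd$-diameter at most $n=4r+2r'+\kappa$. Its cardinality is at most a number $C(r,r')$ independent of $u$, $\gamma$ and $m$.
\end{lemma}

\proof For $g\in T$, choose $g^*\in\gamma$ with $d(g,g^*)\leq r$. By (\ref{eq;align}), two such points of $\gamma$ are at $\hd$-distance at most $2r+2r'+\kappa$. This bounds the diameter.

In a finite subset of $T$, let $g_-$ and $g_+$ be elements for which $g^*$ is first and last on $\gamma$. Join them by a chain $h_0,\dots,h_k$ with $k\leq n$. The segment $[g_-^*,g_+^*]$ of $\gamma$ is within $(n+1)\delta$ of the union of geodesics $[g_-^*,h_0]$, $[h_{j-1},h_j]$ and $[h_k,g_+^*]$. Each $[h_{j-1},h_j]$ is an edge, or is within $\delta$ of vertical rays starting at its ends. So each element of the finite subset is within $r''=2r+(n+2)\delta$ of some $h_j$ or of a vertical ray starting there. By (\ref{eq;vert}), it is within $2r''$ of some $h_j$. As $\X$ is locally finite, this bounds the cardinality. \qed

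For each non-parabolic $a\in\dG$, fix a ray $\gamma_a$ from $1$ to $a$. It meets $\Gamma$ infinitely often, and consecutive meeting points are at $\hd$-distance $1$. By Lemma \ref{lem;count}, $\hd(1,\cdot)$ is unbounded on these points. For each $m\in\mathbb N$ we can thus choose $a[m]\in\gamma_a\cap\Gamma$ with $\hd(1,a[m])=m$. Put $D=4\delta+6+\kappa$, and
$$T_m(a)=\{g\in\Gamma\mid d(g,\gamma_a)\leq\delta+1,\ |\hd(1,g)-m|\leq1\},\qquad \Sigma_m=\{g\in\Gamma\mid|\hd(1,g)-m|\leq D\}.$$
The set $T_m(a)$ contains $a[m]$ and has $\hd$-diameter at most $D$. For $s\in S$, the slim triangle $(1,s,sa)$ shows that $s\cdot a[m]\in T_m(sa)$.

\begin{lemma}(Projection of a continuum)\label{lem;proj}

Let $Q\subset\dG$ be a continuum without parabolic points, and let $\mathcal N$ be a neighbourhood of $Q$ in $\bX$. For all large $m$, any two points of $\bigcup_{a\in Q}T_m(a)$ are joined by a path of the Cayley graph contained in $\Sigma_m\cap\mathcal N$.
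\end{lemma}

\proof Let $H_m$ be the subgraph of the Cayley graph spanned by the $g$ such that $\hd(g,a[m])\leq D$ for some $a\in Q$. It lies in $\Sigma_m$. For such $g$ and $a$, a geodesic $[g,a[m]]$ stays at distance at least $m-D-\kappa$ from $1$, by (\ref{eq;align}). The part of $\gamma_a$ after $a[m]$ stays at distance at least $m$. By visibility, $\rho(g,a)$ tends to $0$ uniformly as $m\to\infty$. So $H_m\subset\mathcal N$ for large $m$.

Join $a[m]$ to a point of $T_m(a)$ by a chain, and replace each step inside a coset by a path in this coset. The path obtained lies in $H_m$. So $T_m(a)$ lies in one component of $H_m$.

If $a'\in Q$ is close to $a$, a geodesic $(a,a')$ is far from $a[m]$. Then $a[m]$ is within $\delta$ of $\gamma_{a'}$, and belongs to $T_m(a')$. The component containing $T_m(a)$ is therefore a locally constant function of $a\in Q$, and hence is constant. \qed

\subsection{Construction of a tower}

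In this subsection $\dG$ is connected and has no local cut point. A connected Bowditch boundary is locally connected (see \cite{DH}, Theorem 1.1, and the references there for hyperbolic groups). The hypothesis then means that a connected open subset of $\dG$ remains connected when a point is removed.

\begin{lemma}\label{lem;topo}
Let $W\subset\dG$ be open and connected. Each compact subset of $W$ lies in a connected open set whose closure is in $W$. If $\Lambda$ is countable, any two points of $W\setminus\Lambda$ lie in a continuum contained in $W\setminus\Lambda$.
\end{lemma}

\proof Cover the compact set by finitely many connected open sets with closure in $W$, and link them by finite chains of such sets. This proves the first assertion.

For the second, enumerate $\Lambda$ as $\lambda_1,\lambda_2,\dots$ and put $W_0=W$. As $W_{n-1}\setminus\{\lambda_n\}$ is connected, it contains the closure of a connected open set $W_n$ containing the two points. The intersection of the $\overline{W_n}$, $n\geq1$, is a suitable continuum. \qed

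\begin{lemma}(Many paths)\label{lem;menger}

Let $W\subset\dG$ be open and connected, and let $a,b\in W$ be non-parabolic. Let $W^+\supset W$ and $U\supset\{a,b\}$ be open in $\bX$, and let $K\geq1$. For all large $m$, any $x\in T_m(a)$ and $x'\in T_m(b)$ are joined by $K$ simple paths of the Cayley graph contained in $\Sigma_m\cap W^+$, such that each vertex outside $U$ is on at most one of them.
\end{lemma}

\proof For large $m$, the points $x$ and $x'$ are in $\Sigma_m\cap W^+\cap U$, by Lemma \ref{lem;proj} applied to $\{a\}$ and to $\{b\}$. Assume that the conclusion fails for infinitely many $m$. We apply Menger's theorem, which holds in infinite graphs for a finite number of paths, giving unlimited capacity to the vertices of $U$. For these $m$, it gives a set $F_m\subset\Gamma\setminus U$ of fewer than $K$ vertices that separates a point of $T_m(a)$ from a point of $T_m(b)$ in $\Sigma_m\cap W^+$.

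Along a subsequence, $F_m$ converges to a finite, possibly empty, set $F_\infty\subset\bX\setminus U$. By Lemma \ref{lem;topo}, $a$ and $b$ lie in a continuum $Q\subset W$ that avoids $F_\infty$ and the parabolic points. Let $\mathcal N\subset W^+$ be a neighbourhood of $Q$ whose closure misses $F_\infty$. Far along the subsequence, $F_m$ misses $\mathcal N$. This contradicts Lemma \ref{lem;proj}. \qed

\noindent\textit{Proof of Prop. \ref{prop;tower}.} Fix $\xi\in\dG$. Each level of the tower will be obtained by pushing the previous one away from $\xi$, and spreading it over many paths.

\smallskip
\emph{Step 1: directions.} Take non-empty open sets $O_1,O_2\subset\dG$ at $\rho$-distance at least $2\varepsilon_1>0$ from each other. For each $g\in\Gamma$, choose $c(g)\in\{1,2\}$ with $\rho(g^{-1}\xi,O_{c(g)})\geq\varepsilon_1$.

For $c,c'\in\{1,2\}$ and $s\in S$, consider the compact set of $\eta\in\dG$ such that $\rho(\eta,O_c)\geq\varepsilon_1$ and $\rho(s^{-1}\eta,O_{c'})\geq\varepsilon_1$. For such a point $\eta$, Lemma \ref{lem;topo} applied to $\dG\setminus\{\eta\}$ gives a connected open set containing $\overline{O_c}\cup s\overline{O_{c'}}$, whose closure misses $\eta$. By compactness, we obtain $\varepsilon>0$ and connected open sets $W(g,s)$, \emph{taken from a finite family}, such that
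$$O_{c(g)}\cup sO_{c(gs)}\subset W(g,s),\qquad\rho(g^{-1}\xi,W(g,s))\geq2\varepsilon.$$
Let $W(g,s)^+$ be the open $\varepsilon$-neighbourhood of $W(g,s)$ in $\bX$, and let $r$ be given by visibility for $\varepsilon$.

Given $m$, say that $g$ \emph{reaches} $u\in\Gamma$ if $g^{-1}u\in\Sigma_m\cap W(g,s)^+$ for some $s$. Then $\rho(g^{-1}u,g^{-1}\xi)\geq\varepsilon$, so $g$ is within $r$ of any ray $[u,\xi)$. Moreover $|\hd(u,g)-m|\leq D$. By Lemma \ref{lem;count}, \emph{each $u$ is reached by at most $C=C(r,D)$ elements, and $C$ does not depend on $m$.} We put
$$K=2C(1+9|S|\Delta),\qquad M=2+2C\bigl(1+3|S|(2\Delta+K^2)\bigr).$$

\emph{Step 2: routes.} Non-empty open subsets of $\dG$ are uncountable. For $c=1,2$, we can thus choose distinct non-parabolic points $a_{c,1},\dots,a_{c,K}$ in $O_c$. Let $U_{c,1},\dots,U_{c,K}$ be disjoint open neighbourhoods of these points in $\bX$. For $g\in\Gamma$, $s\in S$ and $i,j\leq K$, apply Lemma \ref{lem;menger} to $W(g,s)$ and $W(g,s)^+$, with
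$$a=a_{c(g),i},\qquad b=sa_{c(gs),j},\qquad U=U_{c(g),i}\cup sU_{c(gs),j}.$$
Only finitely many different cases occur. We fix one $m$ that works for all of them, and such that $a_{c,i}[m]\in U_{c,i}$ for all $c,i$.

Write $x_i(g)=g\cdot a_{c(g),i}[m]$ and $U_i(g)=gU_{c(g),i}$. After translation by $g$, we have $K$ paths from $x_i(g)$ to $x_j(gs)$, which we call the \emph{routes of type $(g,s,i,j)$}. Their vertices are reached by $g$, and a vertex outside $U_i(g)\cup U_j(gs)$ is on at most one of them. We use the same paths whenever the same case occurs, so the routes have bounded length. Finally we extend each route by two steps labelled $1\in S$. Each route then has length at least $2$, and visits each vertex at most three times.

\smallskip
\emph{Step 3: balancing.} We start from $\Omega_0$, and build the tower and the map $f$ by a sequence of operations of two kinds.
\begin{itemize}
\item To \emph{treat a vertex} $v$ with $f(v)=g$, give it an index $i(v)\leq K$ that is least used among the vertices already treated in $f^{-1}(g)$. Create $\sigma v$, and put $f(\sigma v)=x_{i(v)}(g)$.
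\item An edge $e$ whose ends have been treated has a type $(g,s,i(oe),i(te))$, where $g=f(oe)$ and $gs=f(te)$. To \emph{treat} $e$, choose a least used route among the $K$ routes of this type. Create a path of the same length from $\sigma oe$ to $\sigma te$, and map it by $f$ along the route.
\end{itemize}
The graph $\Omega_0$ is countable, and each operation creates finitely many vertices and edges. We can therefore order the operations so that every vertex and edge is eventually treated, exactly once. It only remains to bound the fibres of $f$. We show by induction that they never have more than $M$ elements.

Assume this before an operation. After it, at most $M$ treated vertices lie over each $g$, and at most $M/K+1$ of them have a given index. Fix $u\in\Gamma$. Apart from one vertex of $\Omega_0$, each vertex over $u$ was created by treating a vertex over $g$, or an edge with origin over $g$, for some $g$ that reaches $u$. Fix such a $g$.

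We have $u=x_i(g)$ for at most one $i$. So the treated vertices over $g$ contribute at most $M/K+1$.

Fix $s$, and let $n_{ij}$ be the number of treated edges of type $(g,s,i,j)$. We have $\sum n_{ij}\leq\Delta M$. There is at most one $i$ with $u\in U_i(g)$, and at most one $j$ with $u\in U_j(gs)$. At most $2\Delta(M/K+1)$ of our edges have this $i$ or this $j$. For any other pair $(i,j)$, at most one route passes through $u$, and it has been used at most $n_{ij}/K+1$ times. In all, at most $3\Delta M/K+2\Delta+K^2$ of our edges were routed through $u$.

The number of vertices over $u$ is thus at most
$$1+C\Bigl(\frac MK+1+3|S|\Bigl(\frac{3\Delta M}K+2\Delta+K^2\Bigr)\Bigr)=\frac M2+\frac M2=M.\quad\square$$

\subsection{Computing in a tower}

The idea of storing a whole configuration on a ray attached to each element, and of comparing neighbouring rays, comes from \cite{BSS}. The encoding of a Lipschitz map by local data is in the spirit of Cohen \cite{Coh}.

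\smallskip
\noindent\textit{Proof of Prop. \ref{prop;simul}.} For $s\in S$, let $Z_s$ be the effectively closed set of pairs $(u,u')$ such that $u\in Z$ and $u'(w,n)=u(sw,n)$ for all $w,n$. Call a family $(u_g)_{g\in\Gamma}$ \emph{admissible} if $(u_g,u_{gs})\in Z_s$ for all $g,s$. The formula $u_g(w,n)=y(gw)_n$ identifies $Y_Z$ with the space of admissible families. By a computable enumeration of $S^*\times\mathbb N$, we regard each $u_g$ as a sequence $u_g(0),u_g(1),\dots$ in $B$.

\smallskip
\emph{Step 1: machines.} We use deterministic machines with finitely many states and two queues, which are initially empty. At step $k$, the machine reads the front letter of each queue, or sees that the queue is empty. It then changes state, keeps or deletes each front letter, and appends at most one letter to the second queue. The input pair $(u(k),u'(k))$ is appended to the first queue.

The first queue supplies the input on demand. The second can simulate a Turing tape, by cycling through its contents. So for each $s$ there is such a machine that reaches a rejecting state if and only if $(u,u')\notin Z_s$.

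\smallskip
\emph{Step 2: labels on an arbitrary tower.} The \emph{row} $(g,s,k)$ is the path of $\Omega_k$ that subdivides the edge $(g,s)$. It goes from $\sigma^kg$ to $\sigma^k(gs)$. It will display the machine of $Z_s$ before step $k$, on input $(u_g,u_{gs})$. Each queue is written along the row with blanks in between, its front letter coming last.

The label of a vertex says whether it is \emph{principal}. A principal vertex carries a letter of $B$. Any other vertex carries copies of the labels of its incoming and outgoing edges, so that consecutive edges of a row can be compared.

The label of an edge has a \emph{common part}: a generator, a state, an input pair, and for each queue an announced front letter or the word ``empty''. It also has, for each queue, an \emph{entry} (a letter or a blank) and a \emph{bit}. We impose the following rules.
\begin{enumerate}
\item The vertices of $\Omega_0$ are principal, $\sigma v$ is principal if and only if $v$ is, and $t\sigma_je$ is not principal for $j<\ell(e)$. An edge is called \emph{first} if its origin is principal, and \emph{last} if its terminus is.
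\item Consecutive edges have the same common part. On a first edge, the first input letter is the letter of the origin. On a last edge, the second input letter is the letter of the terminus.
\item For each queue, the bit of a last edge is $0$. The bit of another edge is $0$ if and only if the next edge has a blank entry and bit $0$. A non-blank entry with bit $0$ is the announced front letter. If a first edge has a blank entry and bit $0$, the announcement is ``empty''.
\item The edge $(g,s)$ of $\Omega_0$ carries $s$, the initial state and blank entries. The edges $\sigma_je$ carry the generator of $e$ and the next state, computed from the common part of $e$. For each queue, $\sigma_{\ell(e)}e$ inherits the entry of $e$, unless this entry has bit $0$ and the machine deletes the front letter. If $e$ is first, $\sigma_1e$ receives the appended letter, if there is one. All other entries of the $\sigma_je$ are blank.
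\item No state is rejecting.
\end{enumerate}
The principal vertices are the $\sigma^kg$; let $u_g(k)$ be the letter of $\sigma^kg$. By induction on $k$, any choice of these letters extends to a unique labelling that satisfies rules 1 to 4, and its rows display the runs of the machines. Rule 5 then holds if and only if $(u_g)$ is admissible.

There are finitely many labels. Each rule involves only a vertex or an edge, and its images under at most two of the maps $o,t,\sigma,\sigma_j$.

\smallskip
\emph{Step 3: the subshift.} Let $f$ be given by the hypothesis. Place each vertex $v$ of the tower at $f(v)$, and each edge $e$ at $f(oe)$. At most $M'$ objects are placed at each point, for some $M'$. The maps $o,t,\sigma,\sigma_j$ multiply positions on the right by elements of a finite set $F$.

A symbol of our alphabet consists of $M'$ numbered slots, each of which is empty or holds a record. A vertex record has a label and a pointer $\sigma$. An edge record has a label, an integer $\ell$ with $2\le\ell\leq\max_e\ell(e)$, and pointers $o,t,\sigma_1,\dots,\sigma_\ell$. A pointer is a pair $(h,n)$ with $h\in F$; when read at $g$, it designates slot $n$ at $gh$. Let $\Phi$ be defined by the following local rules.
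\begin{itemize}
\item Each pointer leads to a record of the appropriate kind.
\item At each $g$, the first $1+|S|$ slots hold a vertex record $[g]$ and edge records $[g,s]$, with $o[g,s]=[g]$ and $t[g,s]=[gs]$.
\item On each edge record, $o\sigma_1=\sigma o$, $\ t\sigma_\ell=\sigma t$, and $t\sigma_j=o\sigma_{j+1}$ for $j<\ell$.
\item The labels obey the rules of Step 2, with the $[g]$ and $[g,s]$ in the role of $\Omega_0$.
\end{itemize}
For $\varphi\in\Phi$, let $u_g(k)$ be the letter of the record $\sigma^k[g]$. The map $\varphi\mapsto(u_g)$ is continuous and equivariant. Every admissible family is in its image: label the given tower as in Step 2, and store it by means of $f$.

Conversely, let $\varphi\in\Phi$. We build a tower $(\Omega'_k)$, and a map $\theta$ from its vertices and edges to the records of $\varphi$. On $\Omega'_0=\Omega_0$, put $\theta(g)=[g]$ and $\theta(g,s)=[g,s]$. Given $\theta$ on $\Omega'_k$, subdivide each edge $e$ into $\ell(\theta e)$ edges, and put
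$$\theta(\sigma v)=\sigma\theta(v),\qquad\theta(\sigma_je)=\sigma_j\theta(e),\qquad\theta(t\sigma_je)=t\sigma_j\theta(e).$$
By the third local rule, $\theta$ is well defined and commutes with $o$ and $t$. It need not be injective, but the labels pulled back by $\theta$ obey the rules of Step 2. Since Step 2 applies to every tower, $(u_g)$ is admissible. \qed

\subsection{End of the proof of Theorem \ref{theo;word}}

Condition 3 means that there is a recursively enumerable set $E$ of pairs $(w,J)$, with $w\in S^*$ and $J\subset S^*$ finite, such that
\begin{equation}\label{eq;enum}
w\notin\WP(\Gamma)\iff(w,J)\in E\text{ for some }J\subset\WP(\Gamma).
\end{equation}
The implication $1\Rightarrow2$ is part of Theorem \ref{theo;main}.

\smallskip
$2\Rightarrow3$. This is the compactness argument of \cite{ABS} and of Jeandel \cite{Jea}. Take a tile set for which some tiling of $\Gamma$ has a mark and none has two. Put $(w,J)$ in $E$ if there is no map $x:S^*\to\mathcal T$ such that: $(x(v),x(vs))\in R_s$ for all $v,s$; the empty word and $w$ are sent into $\mathcal T_*$; and $x(v\omega v')=x(vv')$ for all $v,v'\in S^*$ and $\omega\in J$. By compactness, $E$ is recursively enumerable.

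If $w\in\WP(\Gamma)$ and $J\subset\WP(\Gamma)$, a tiling of $\Gamma$ marked at $1$ gives such a map, so $(w,J)\notin E$. If $w\notin\WP(\Gamma)$, a map satisfying the conditions for all $\omega\in\WP(\Gamma)$ would be a tiling of $\Gamma$ with two marks. By compactness, $(w,J)\in E$ for some finite $J\subset\WP(\Gamma)$.

\smallskip
$3\Rightarrow1$. By Theorem \ref{theo;main} and Lemma \ref{lem;absrel}, it is enough to show that each $\M(\Gamma,P_i)$ is sofic. Consider the data made of a map $x:\Gamma\to\{0,1\}$, and of a colouring $c_\omega:\Gamma\to\{0,1,2\}$ for each word $\omega\in S^*$. We require, for all $g\in\Gamma$ and all $(w,J)\in E$ such that $w$ is a word on $S\cap P_i$, that
$$x(g)=x(gw)=1\ \Longrightarrow\ c_\omega(g)\neq c_\omega(g\omega)\text{ for some }\omega\in J.$$
These data form a system $Y_Z$ with $Z$ effectively closed. It is of finite type by Propositions \ref{prop;tower} and \ref{prop;simul}. We claim that its projection to the coordinate $x$ is $\M(\Gamma,P_i)$.

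Suppose that $x$ has two marks $g\neq gw$ in a same coset. By (\ref{eq;enum}), $(w,J)\in E$ for some $J\subset\WP(\Gamma)$, and the requirement fails for this pair.

Conversely, let $x\in\M(\Gamma,P_i)$. For $\omega\notin\WP(\Gamma)$, the permutation $g\mapsto g\omega$ has no fixed point, so we can choose $c_\omega$ with $c_\omega(g)\neq c_\omega(g\omega)$ for all $g$. Choose the other colourings arbitrarily. If $x(g)=x(gw)=1$ with $w$ a word on $S\cap P_i$, then $w\in\WP(\Gamma)$. By (\ref{eq;enum}), each $J$ with $(w,J)\in E$ contains a word outside $\WP(\Gamma)$, so the requirement holds. This proves the claim.

\smallskip
Finally, $\Gamma$ is finitely presented relative to the $P_i$, and has solvable word problem if and only if they all do (\cite{F}, \cite{Osi}). If the $P_i$ are recursively presented, $\WP(\Gamma)$ is thus recursively enumerable. Condition 3 then says that its complement is recursively enumerable too, that is, that the word problem is solvable. \qed

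\section{A group without the special symbol property}

The group of Theorem \ref{theo;group} is a limit of amalgams of finite groups, obtained by moves similar to those of Dunwoody's folding sequences \cite{Dun}. At each step it is squeezed between a group $G$ that maps onto it and a group $H$ onto which it maps. One tile set is then tested on an intermediate group, which becomes the new $G$ or the new $H$ according to the answer.

\begin{lemma}(Tilings of amalgams)\label{lem;decide}

There is an algorithm that takes an amalgam $A*_CB$ of finite groups, generators lying in $A\cup B$, and a tile set, and decides whether some tiling has a mark.
\end{lemma}

\proof List the maps $A\to\mathcal T$ that respect the relations $R_s$ of the generators lying in $A$, and do the same for $B$. Delete a map $x$ from the first list if, for some $g\in A$, the map $c\mapsto x(gc)$ on $C$ is not the restriction of a member of the second list. Delete symmetrically from the second list, and repeat until nothing changes.

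The patterns that a tiling shows on the cosets of $A$ and $B$ are never deleted. Conversely, these cosets are the vertices of the Bass--Serre tree. Two of them meet only when they are adjacent, and then in a coset of $C$. So a surviving pattern extends to a tiling, one coset at a time. It remains to look whether a surviving pattern has a mark. \qed

\begin{defi}(Stages)

A \emph{stage} $(A,B,C,Z)$ consists of finite groups $A$ and $B$, a common subgroup $C$, and a non-trivial normal subgroup $Z$ of $A$, such that $Z\cap C=1$, $ZC\neq A$ and $C\neq B$. Its \emph{upper group} is $G=A*_CB$, and its \emph{lower group} is the quotient $H=(A/Z)*_CB$.
\end{defi}

\begin{lemma}(Refinement)\label{lem;refine}

Given a stage and finitely many non-trivial elements of $G$, one can compute a factorisation of $G\to H$ into epimorphisms
$$G\to G^{(2)}\to G^{(1)}\to G^{(0)}\to H,$$
such that the given elements are non-trivial in $G^{(0)}$. For $j=1,2$, one can also compute a stage $(A',B',C',Z')$ with upper group $G^{(j)}$ and lower group $G^{(j-1)}$, such that $|C'|\geq2|C|$, and such that $G\to G^{(j)}$ embeds $A$ in $B'$ and $B$ in $A'$.
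\end{lemma}

\proof Let $V=ZC*_CB$, so that $G=A*_{ZC}V$. The group $V$ is infinite and virtually free, hence residually finite. Killing $Z$ gives a retraction $r:V\to B$. Choose normal subgroups of finite index $N_0\supsetneq N_1\supsetneq N_2$ in $V$, with $N_0\subset\ker r$ and $N_0\cap ZC=1$. Put $G^{(j)}=A*_{ZC}(V/N_j)$. Since $N_0\subset\ker r$, the map $G\to H$ factors through $G^{(0)}$.

Write the given elements in reduced form in $A*_{ZC}V$. As $ZC$ is finite, we can choose $N_0$ so that their syllables in $V\setminus ZC$ lie outside $N_0ZC$. The forms then remain reduced, and the elements survive in $G^{(0)}$. All these conditions are decidable, so the $N_j$ are found by searching through the finite quotients of $V$.

Take $(A',B',C',Z')=(V/N_j,\,A,\,ZC,\,N_{j-1}/N_j)$. We have $Z'\neq1$ and $C'\neq B'$. We have $Z'\cap C'=1$ because $N_0\cap ZC=1$. We have $Z'C'\neq A'$ because $r(N_{j-1}ZC)=C\neq B$. Finally $B$ embeds in $V/N_j$, because $N_j\subset\ker r$. \qed

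\noindent\textit{Proof of Theorem \ref{theo;group}.} Start with $A_0=\langle a\rangle$ of order $4$, $B_0=\langle b\rangle$ of order $2$, $C_0=1$ and $Z_0=\langle a^2\rangle$. Let $\tau_0,\tau_1,\dots$ be a computable list of all tile sets for the generators $a,b$.

Given the stage $(A_n,B_n,C_n,Z_n)$, with groups $G_n$ and $H_n$, apply Lemma \ref{lem;refine} to the non-trivial elements of $G_n$ of length at most $n$. The images of $a$ and $b$ always lie in the two factors of the amalgams. So Lemma \ref{lem;decide} decides whether $G^{(1)}$ has a $\tau_n$-tiling with a mark.
\begin{itemize}
\item If it has none, pass to the stage given by $j=1$. Then $G_{n+1}=G^{(1)}$.
\item If it has one, pass to the stage given by $j=2$. Then $H_{n+1}=G^{(1)}$.
\end{itemize}
Let $P$ be the direct limit of $G_0\to G_1\to\cdots$. The finite groups $A_n$ and $B_n$ embed in $P$, and together they generate it. For $k\geq n$ we have epimorphisms $G_k\to H_k\to H_n$ that respect $a$ and $b$. So $P$ maps onto each $H_n$, and the kernel contains $Z_n\neq1$.

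A word of length $n$ is trivial in $P$ if and only if it is trivial in $G_n$. Since the construction is effective, $P$ has solvable word problem.

Consider a tile set $\tau_n$. In the first case above, no tiling of $P$ has a mark, since it would lift to $G_{n+1}$. In the second case, a marked tiling of $H_{n+1}$ lifts to a tiling of $P$ with at least $|Z_{n+1}|\geq2$ marks. So $P$ does not have the special symbol property.

Since $|C_n|\to\infty$, the group $P$ is infinite. Suppose that it has more than one end. By Stallings' theorem, it acts on a tree without inversion and without global fixed point, with finite edge stabilisers of bounded order. The finite groups $A_n$ and $B_n$ each fix a vertex, and $C_n$ fixes the segment between these vertices. For large $n$ this segment contains no edge. Then $P$ fixes a vertex, a contradiction. \qed

\noindent\textit{Proof of Corollary \ref{coro;examples}.} By a theorem of Arzhantseva, Minasyan and Osin (\cite{AMO}, Theorem 1.1), every non-elementary hyperbolic group has a quotient that is hyperbolic relative to a proper subgroup isomorphic to a prescribed finitely generated group. We apply this to $P$ and to a hyperbolic group with property (T), and call the quotient $\Gamma_1$. It is non-elementary, and it has no splitting because it has property (T).

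As there is no splitting over a finite group, $\partial\Gamma_1$ is connected \cite{Brel}. It is then locally connected, and it has no cut point because there is no splitting over a parabolic subgroup (\cite{DH}, Theorem 1.1). The stabiliser of a parabolic point $p$ is one-ended, and acts properly and cocompactly on $\partial\Gamma_1\setminus\{p\}$. This space thus has one end. So $p$ is not a local cut point, and $\partial\Gamma_1$ is not a circle.

Haulmark \cite{Hau} proves that if a connected boundary other than a circle has a non-parabolic local cut point, then the group splits over a two-ended subgroup. (His assumptions on the parabolic subgroups serve only to ensure local connectedness; see the introduction of \cite{DH}.) So $\partial\Gamma_1$ has no local cut point. By Theorem \ref{theo;word}, the boundary action of $\Gamma_1$ is finitely presented.

Let $\Gamma_2=P*\mathbb Z$, generated by $a$, $b$ and a generator of $\mathbb Z$. Suppose that its boundary action is finitely presented. By Theorem \ref{theo;main}, there is a tile set for which some tiling of $\Gamma_2$ has a mark and none has two. Discard the tiles that occur in no tiling.

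Removing the edges of $P$ from the Cayley graph of $\Gamma_2$ leaves one component for each $h\in P$. A tiling of $P$ therefore extends to $\Gamma_2$: on the component of $h$, copy a tiling of $\Gamma_2$ that has the same tile at $h$. So no tiling of $P$ has two marks. Some tiling of $P$ has one, by restriction of a tiling marked at $1$. This contradicts Theorem \ref{theo;group}. \qed

\end{document}
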